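\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\boxtimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}

\title[Non-symmetric quiver Hecke algebras and R-matrices]
{Non-symmetric quiver Hecke algebras\\ and\\ the non-existence of R-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Kashiwara and Kim constructed a non-zero homomorphism
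$M\circ N\to N\circ M$ for any two non-zero modules over a symmetric
quiver Hecke algebra, and left open whether one exists when the algebra is
not symmetric. We show that it need not. In type $A^{(1)}_{n-1}$ with
$n\ge4$, for every choice of parameters that cannot be rescaled to a
symmetric one, we construct a graded module $M$ of length eight and a
graded simple module $N$ with $\Hom(M\circ N,N\circ M)=0$. Over an
infinite field, we prove that a simply-laced quiver Hecke algebra admits
such homomorphisms for all pairs of modules if and only if it is symmetric
up to rescaling. We also give graded counterexamples in type
$A^{(2)}_{2\ell-1}$ with $\ell\ge4$, for all parameters and in every
characteristic other than two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{quiver Hecke algebras} of Khovanov-Lauda and Rouquier
(\cite{KL09,KL11,R08}) depend on a Cartan datum and on a family of
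polynomials $Q_{ij}(u,v)$. Their modules form a tensor category under the
convolution product $\circ$. This category is not braided. However, Kang,
Kashiwara and Kim found a substitute for a braiding when the algebra is
\emph{symmetric}, that is, when the Cartan matrix is symmetric and every
$Q_{ij}$ is a polynomial in $u-v$. They attached to any two non-zero
modules a non-zero homomorphism
\[
 r_{M,N}\colon M\circ N\longrightarrow N\circ M,
\]
the \emph{R-matrix} (\cite[Corollary 1.4.6]{KKK}). It is used throughout
their study of the quantum affine Schur-Weyl duality functor, and it is a
main tool in the monoidal categorification of cluster algebras
(\cite{KKKO}).

The construction adds a spectral parameter to all the polynomial
generators at once, and this is where symmetry is needed. In
\cite[Remark 1.4.7]{KKK} the authors leave open whether a non-zero
homomorphism $M\circ N\to N\circ M$ always exists without it. There are
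two reasons to expect that it might. For simple graded modules, one is
provided by duality. Moreover, Kashiwara and Park (\cite{KP}) constructed
one, for an arbitrary quiver Hecke algebra, whenever one of the two modules
is a simple module with an \emph{affinization}.

In this paper we answer the question in the negative. Suppose that the
Cartan datum is simply-laced. For an edge $\{i,j\}$ of the Dynkin diagram,
the zero set of $Q_{ij}(u,v)$ is a line $v=c_{ij}u$. We call the product of
the $c_{ij}$ around a cycle its \emph{holonomy}. It is known that this
scalar affects the simple modules (\cite{Kas12}), and that it is the only
essential parameter for a cyclic diagram (see \cite{AIP}). Our results are
as follows.

\begin{enumerate}[(1)]
\item In type $A^{(1)}_{n-1}$ with $n\ge4$ and holonomy different from $1$,
there are a graded module $M$ of length eight and a graded simple module
$N$ such that $\Hom(M\circ N,N\circ M)=0$ (Theorem~\ref{th:cycle}). For
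$n=4$ their dimensions are $12$ and $4$.
\item A simply-laced quiver Hecke algebra over an infinite field satisfies
$\Hom(M\circ N,N\circ M)\ne0$ for all non-zero finite-dimensional $M$, $N$
if and only if it becomes symmetric after rescaling the generators
(Theorem~\ref{th:main}). Thus the existence theorem of \cite{KKK} has a
converse.
\item In type $A^{(2)}_{2\ell-1}$ with $\ell\ge4$, over a field of
characteristic different from $2$, graded counterexamples exist for every
choice of parameters (Theorem~\ref{th:twisted}). The Dynkin diagram is a
tree here, so the failure is caused by the Cartan matrix itself.
\end{enumerate}

Let us explain the construction in (1). The composition factors of $M$ are
arranged in a circle, with a non-split extension between any two
neighbours. To each factor we attach an interval of the Dynkin diagram, and
a homomorphism $M\circ N\to N\circ M$ is described by one scalar for each
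factor. The extensions force neighbouring scalars to be proportional. As we
go once around $M$, the interval travels once around the Dynkin diagram,
and the scalar is multiplied by the holonomy. Hence it vanishes.

The triangle needs a separate argument. There we first rule out the
homomorphisms that respect submodules, and then enlarge the modules so that
every homomorphism respects them. For (3), we embed the module category of
a cycle with holonomy $-1$ into that of type $A^{(2)}_{2\ell-1}$. The
embedding is an instance of the duality functors of \cite{KP} and of the
face functors of McNamara and Tingley (\cite{MT}). We include a proof,
because we need the exact parameters.

These results settle the question of \cite{KKK}, but they fall short of a
classification in all types. We do not decide the finite types $B$, $C$,
$F$, $G$ or type $A_1^{(1)}$. Also, our modules with vanishing $\Hom$ in
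type $A_2^{(1)}$ are not graded.

The first section fixes notation and recalls the results that we use. The
second section treats cycles and proves (1). The third section treats the
triangle and proves (2). The last section proves (3).

\section*{Convention}

\begin{enumerate}[(i)]
\item $\kk$ is a field. Modules are left modules.
\item $\Hom$ denotes the space of all module homomorphisms, without regard
to gradings. We omit grading shifts.
\item Products of generators are read as braid-like diagrams from bottom to
top. The generators $x_k$ are called \emph{dots}.
\item Statements of \cite{KKK} are numbered as in the arXiv version.
\end{enumerate}

\section{Quiver Hecke algebras and R-matrices}

\subsection{Quiver Hecke algebras}
Fix a symmetrizable Cartan datum with index set $I$, Cartan matrix
$(a_{ij})$ and simple roots $\al_i$. Fix polynomials
$Q_{ij}(u,v)=Q_{ji}(v,u)$ with $Q_{ii}=0$. For $i\ne j$, we assume that
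$Q_{ij}$ is homogeneous of degree $-2(\al_i,\al_j)$ when
$\deg u=(\al_i,\al_i)$ and $\deg v=(\al_j,\al_j)$, and that the coefficient
of $u^{-a_{ij}}$ is non-zero.

Let $\beta$ be a sum of $m$ simple roots, and let $I^\beta$ be the set of
words of weight $\beta$. The algebra $R(\beta)$ is generated by orthogonal
idempotents $e(\nu)$ ($\nu\in I^\beta$) with sum $1$, by elements
$x_1,\ldots,x_m$ commuting with each other and with the $e(\nu)$, and by
$\tau_1,\ldots,\tau_{m-1}$. The remaining relations are
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad
\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
 =\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),
\end{gather*}
together with the braid relation
\begin{multline*}
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)\\
=\delta_{\nu_k,\nu_{k+2}}
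\frac{Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})
     -Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(\nu).
\end{multline*}
The grading is given by $\deg x_ke(\nu)=(\al_{\nu_k},\al_{\nu_k})$ and
$\deg\tau_ke(\nu)=-(\al_{\nu_k},\al_{\nu_{k+1}})$. We write $R$ for the
family of all the $R(\beta)$.

For an $R(\beta)$-module $M$ and an $R(\gamma)$-module $N$, the convolution
$M\circ N$ is the $R(\beta+\gamma)$-module induced from $M\bt N$. We use
three standard facts.

First, $M\circ N=\bigoplus_w\tau_w(M\bt N)$. Here $w$ runs over the
\emph{shuffles}, that is, the permutations preserving the order of the
strands of $M$ and of those of $N$. For a shuffle, $\tau_w$ does not depend
on the reduced expression (\cite[Corollary 1.4.3]{KKK}). In particular,
convolution is exact.

Second, let $M^*$ be the dual of a finite-dimensional module with respect
to the anti-involution fixing the generators. There is a functorial
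isomorphism (\cite[Theorem 2.2]{LV})
\begin{equation}\label{eq:dual}
(M\circ N)^*\simeq N^*\circ M^*.
\end{equation}
Hence every non-zero submodule $Y$ of $M\circ N$ satisfies
$e(\gamma,\beta)Y\ne0$, where $e(\gamma,\beta)$ is the sum of the
idempotents $e(\nu\mu)$ with $\nu\in I^\gamma$ and $\mu\in I^\beta$.

Third, $R(\beta)$ has a \emph{mirror automorphism}. It reverses the order
of the strands and changes the sign of each crossing of two equal colours.
Twisting by it reverses the order of a convolution product.

For two words $A$ and $B$, we denote by $X_{A,B}$ the \emph{block
crossing}: the shuffle diagram from $AB$ to $BA$ in which every strand of
$A$ crosses every strand of $B$.

\subsection{R-matrices}
For arbitrary $Q_{ij}$, the intertwiners of \cite[\S1.3]{KKK} define
functorial homomorphisms $R_{M,N}\colon M\circ N\to N\circ M$ satisfying
the Yang-Baxter equation. They may be zero. Let $\mu$ and $\nu$ be words of
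lengths $m$ and $n$, and let $u\in e(\mu)M$ and $v\in e(\nu)N$. By
\cite[Lemma 1.3.1]{KKK} and the proof of \cite[Proposition 1.4.4]{KKK},
we have
\begin{align}
R_{M,N}(u\bt v)&\equiv
 X_{\nu,\mu}\prod_{\nu_b=\mu_a}(x_b-x_{n+a})\,(v\bt u),\label{eq:lead}\\
R_{N,M}R_{M,N}(u\bt v)&=
 \prod_{\mu_a\ne\nu_b}Q_{\mu_a,\nu_b}(x_a,x_{m+b})\,(u\bt v),\label{eq:RR}
\end{align}
where the congruence is modulo the summands indexed by shorter shuffles.
These formulas and the shuffle decomposition also hold over $\Z$.

\begin{definition}
A homomorphism $f\colon M\circ N\to N\circ M$ is called \emph{compatible}
if $f(M'\circ N')\subset N'\circ M'$ for all submodules $M'\subset M$ and
$N'\subset N$.
\end{definition}

\begin{theorem}[{\cite[\S1.4]{KKK}}]\label{th:KKK}
If $R$ is symmetric and $M$, $N$ are non-zero, then there is a non-zero
compatible homomorphism $r_{M,N}\colon M\circ N\to N\circ M$.
\end{theorem}

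Indeed, let $M_z$ be $\kk[z]\otimes M$ with $z$ added to every dot. Then
$r_{M,N}$ is, up to sign, the lowest non-zero coefficient of $R_{M_z,N}$ as
a polynomial in $z$. It is compatible because $R_{M_z,N}$ is functorial.

\subsection{Rescaling and holonomy}
Let $a_i,b_{ij}\in\kk^\times$. Multiply the dots of colour $i$ by
$a_i^{-1}$, the crossings of colours $(i,i)$ by $a_i$, and the crossings of
colours $(i,j)$ with $i\neq j$ by $b_{ij}$. The new generators satisfy the
relations for the polynomials $b_{ij}b_{ji}Q_{ij}(a_iu,a_jv)$. We call this
a \emph{rescaling}. It preserves gradings and convolution products.

Suppose that the Cartan datum is simply-laced. For an edge $\{i,j\}$,
define $c_{ij}\in\kk^\times$ by $Q_{ij}(u,c_{ij}u)=0$. Then
$c_{ji}=c_{ij}^{-1}$. The \emph{holonomy} of a cycle
$i_0,i_1,\ldots,i_n=i_0$ in the Dynkin diagram is
$c_{i_0i_1}\cdots c_{i_{n-1}i_n}$.

\begin{lemma}\label{lem:hol}
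If a simply-laced $R$ cannot be made symmetric by rescaling, then its
Dynkin diagram contains a cycle without chords whose holonomy is not $1$.
\end{lemma}

\begin{proof}
If all holonomies are $1$, we can choose the $a_i$ so that $a_j=c_{ij}a_i$
for every edge. Then $Q_{ij}(a_iu,a_jv)$ is a multiple of $u-v$ for every
edge. So some cycle has holonomy different from $1$. A shortest such cycle
has no chord, since a chord would write its holonomy as the product of the
holonomies of two shorter cycles.
\end{proof}

\section{Cyclic diagrams}\label{sec:cycle}

In this section $I=\Z/n\Z$ with $n\ge3$, and the edges are $\{i,i+1\}$.
After rescaling, we have
\[
Q_{i,i+1}(u,v)=v-c_iu,\qquad
Q_{ij}=1\quad\text{if $i\ne j$ are not adjacent.}
\]
The holonomy is $c=\prod_ic_i$. Set $\delta=\sum_i\al_i$. A crossing of two
distinct non-adjacent colours is called \emph{trivial}. It squares to $1$,
and a braid relation containing a trivial crossing has no correction term.

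\subsection{Modules attached to orientations}
A word $\mu\in I^\delta$ defines an acyclic orientation $o(\mu)$ of the
cycle: each edge points from its earlier letter to its later letter. Two
words define the same orientation if and only if they are related by
trivial crossings.

Let $\Sigma^+$ and $\Sigma^-$ be disjoint sets of acyclic orientations, and
set $\Sigma=\Sigma^+\cup\Sigma^-$. Let $M(\Sigma^+,\Sigma^-)$ be the vector
space with basis $\{u_\mu\mid o(\mu)\in\Sigma\}$. Set
$e(\nu)u_\mu=\delta_{\nu,\mu}u_\mu$, $x_ku_\mu=0$ and
\[
\tau_ku_\mu=\begin{cases}
u_{s_k\mu}&\text{if $o(s_k\mu)=o(\mu)$,}\\
u_{s_k\mu}&\text{if $o(\mu)\in\Sigma^+$ and $o(s_k\mu)\in\Sigma^-$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}
These formulas define an $R(\delta)$-module. It is graded, with $\Sigma^+$
in degree $0$ and $\Sigma^-$ in degree $1$.
\end{lemma}

\begin{proof}
The letters of $\mu$ are distinct, so no relation has a correction term.
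A product containing two non-trivial crossings acts by zero, which gives
the quadratic relation. The two sides of a commutation or braid relation
reverse the same edges. If they reverse at most one edge, they agree by
definition. Otherwise both vanish.
\end{proof}

If $\Sigma=\{o(\mu)\}$, we obtain a simple module, which we denote by
$L(\mu)$. These are homogeneous modules in the sense of Kleshchev and Ram
(\cite{KR}). An \emph{interval} is a non-empty proper subset
$\{l,l+1,\ldots,r\}$ of $I$. If a word $B$ contains each letter of an
interval exactly once, we define $L(B)$ in the same way. We use the same
symbol for such a word and for its set of letters.

The next lemma is a variant, for arbitrary orientations, of
\cite[Lemma 4.2.2]{KKK}.

\begin{lemma}\label{lem:self}
Let $B$ be such a word on $\{l,\ldots,r\}$. For $j\in B$, let $x^{(j)}$ be
the dot on the first strand of colour $j$ in the word $BB$. Then in
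$L(B)\circ L(B)$ we have
\[
x^{(j)}X_{B,B}(u_B\bt u_B)=\eps_B\,c_lc_{l+1}\cdots c_{j-1}\,(u_B\bt u_B).
\]
Here $\eps_B=\pm1$ is independent of $j$, of $\kk$ and of the $c_i$. If $B$
is a single letter, then $\eps_B=-1$.
\end{lemma}

\begin{proof}
Assume first that all $c_i=1$, and work over $\Z$. Let $m$ be the length of
$B$, and write $L=L(B)$ and $T=X_{B,B}$. Let $g=u_B\bt u_B$ be the
generator of $L_{z'}\circ L_z$.

Since $B$ is connected, no proper non-empty subset of $B$ can occur both at
the beginning of a word of $L$ and at the end of one. Hence
$e(BB)(L_{z'}\circ L_z)$ has the basis $g,Tg$ over $\Z[z,z']$. As
$\deg T=-2$, we have $x^{(j)}Tg=zTg+\eps g$ for some $\eps\in\Z$. The image
of the generator under $R_{L_z,L_{z'}}$ is killed by $x^{(j)}-z$. By
\eqref{eq:lead}, this image is therefore
\[
(z'-z)^{m-1}\bigl((z'-z)T-\eps\bigr)g .
\]
In particular, $\eps$ is independent of $j$, and
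$(z'-z)^{1-m}R_{L_z,L_{z'}}$ specializes to the scalar $-\eps$ at $z=z'$.
By \eqref{eq:RR}, the composition $R_{L_{z'},L_z}R_{L_z,L_{z'}}$ equals
$\pm(z-z')^{2m-2}$. Hence $\eps=\pm1$. For $m=1$, the defining relations
give $\eps=-1$. Setting $z=z'=0$ proves the lemma in this case.

In general, set $\zeta_j=c_l\cdots c_{j-1}$. Multiply the dots of colour
$j$ by $\zeta_j^{-1}$, the crossings $(j,j)$ by $\zeta_j$, and the
crossings $(j,j+1)$ by $\zeta_{j+1}^{-1}$. This rescaling makes the
parameters inside $B$ equal to $1$. It multiplies $T$ by
$\prod_{j=l}^r\zeta_j\prod_{j=l+1}^r\zeta_j^{-1}=1$. The formula follows.
\end{proof}

\subsection{Shuffles}\label{subsec:shuffle}
Let $M$ and $N$ be $R(\delta)$-modules. A shuffle occurring in
$V=e(\delta,\delta)(N\circ M)$ determines the set $P\subset I$ of colours
of those strands of $N$ which end among the first $n$ positions. Let $V_d$
be the span of the shuffle vectors with $|P|\ge d$. Write
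$P^c=I\setminus P$ and $\al_P=\sum_{i\in P}\al_i$.

The Mackey filtration (\cite[Proposition 2.18]{KL09}) says that each $V_d$
is an $R(\delta)\otimes R(\delta)$-submodule, and that
\begin{equation}\label{eq:Mackey}
V_d/V_{d+1}\simeq\bigoplus_{|P|=d}
\Ind\bigl(e(\al_P,\al_{P^c})N\bt e(\al_{P^c},\al_P)M\bigr).
\end{equation}
Here the two middle blocks are interchanged before inducing to
$R(\delta)\otimes R(\delta)$. The vector $v\bt u$ on the right corresponds
to the crossing of the two middle blocks applied to $v\bt u\in N\circ M$.
In particular, $V/V_1\simeq M\bt N$.

Now let $M=M(\Sigma^+,\Sigma^-)$, and let $N$ be the simple module with
orientation $p$. For an orientation $o$, let $D(o)$ be the set of edges on
which $o$ differs from $p$. Let $\partial P$ be the set of edges joining
$P$ to $P^c$.

Take $\mu,\nu\in I^\delta$ with $o(\nu)=p$, and set $o=o(\mu)$. A shuffle
with top word $\mu\nu$ is determined by $P$. Its bottom words are
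\[
\nu'=(\mu|_P)(\nu|_{P^c}),\qquad \mu'=(\mu|_{P^c})(\nu|_P),
\]
where $\mu|_P$ is the subword of $\mu$ on the letters of $P$. These are
words of $N$ and $M$ if and only if the following conditions hold.
\begin{enumerate}[(S1)]
\item $p$ directs every edge of $\partial P$ out of $P$.
\item No edge of $D(o)$ has both ends in $P$.
\item $D(o)\cup\partial P=D(o')$ for some $o'\in\Sigma$.
\end{enumerate}
Indeed, (S1) and (S2) say that $o(\nu')=p$, and then
$D(o(\mu'))=D(o)\cup\partial P$. We call such a $P$ \emph{admissible}. The
corresponding shuffle vectors $S_P(\mu,\nu)$ form a basis of
$e(\mu\nu)(N\circ M)$.

Suppose that $\tau_k$ is a trivial crossing inside $\mu$ or $\nu$. Then it
sends $S_P(\mu,\nu)$ to the vector $S_P$ for the new pair of words. This is
clear if its two strands come from different factors. If they come from the
same factor, the crossing slides to the bottom without correction terms.

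Consequently, for $f\in\Hom(M\circ N,N\circ M)$ and $o\in\Sigma$, we can
write
\begin{equation}\label{eq:coef}
f(u_\mu\bt u_\nu)=\sum_Pf_P(o)\,S_P(\mu,\nu),
\end{equation}
with scalars $f_P(o)$ that do not depend on the choice of $\mu$ and $\nu$.
We also write $f_P(\mu)$ for $f_P(o(\mu))$.

\subsection{Three intervals}
Let $A$, $B$, $C$ be words on three intervals which partition $I$. Any two
of these intervals are joined by exactly one edge. Let $\{a,b\}$ be the
edge with $a\in A$ and $b\in B$, and set
\begin{equation}\label{eq:gamma}
\gamma(A,B)=\begin{cases}
\eps_B&\text{if $b=a+1$,}\\
-\eps_B\prod_{j\in B}c_j&\text{if $b=a-1$.}
\end{cases}
\end{equation}
The following computation is the main step of the paper.

\begin{prop}\label{prop:key}
Let $N=L(ABC)$ and $M=M(\Sigma^+,\Sigma^-)$, and set $t=o(CBA)$. Assume the
following conditions.
\begin{enumerate}[{\rm(a)}]
\item $t\in\Sigma^+$, and no $o\in\Sigma$ satisfies $D(o)\supsetneq D(t)$.
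\item Every element of $\Sigma^-$ that differs from $t$ in one edge is
$o(BCA)$ or $o(CAB)$.
\end{enumerate}
Then every $f\in\Hom(M\circ N,N\circ M)$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item $f(u_{CBA}\bt u_{ABC})=f_A(t)\,S_A(CBA,ABC)$.
\item If $o(BCA)\in\Sigma^-$, then $f_A(BCA)=f_A(t)$.
\item If $o(CAB)\in\Sigma^-$, then $f_{A\cup B}(CAB)=\gamma(A,B)f_A(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $u=u_{CBA}\in M$, $v=u_{ABC}\in N$ and $S_P=S_P(CBA,ABC)$. By (b), a
non-trivial crossing inside $A$ or inside $B$ kills $u$. It also kills $v$.
The same holds after first applying trivial crossings.

\smallskip\noindent
(i) The set $D(t)$ consists of the three edges joining $A$, $B$ and $C$.
Let $P$ be admissible. By (a) and (S3), it is a union of some of these
intervals. By (S2) it contains at most one of them, and by (S1) it is
$\emptyset$ or $A$.

We have $S_\emptyset=X_{A,A}S_A$, where the block crossing acts on the
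middle of the word $CB\,AA\,BC$. In $S_A$, the strands with colours in $A$
cross only strands with colours outside $A$. So dots and crossings inside
either copy of $A$ slide to the bottom without correction terms. Hence
$S_A$ satisfies the relations of the generator of $L(A)\bt L(A)$, and
Lemma~\ref{lem:self} applies to it. Thus a dot on the first copy of $A$
kills $S_A$ and sends $S_\emptyset$ to a non-zero multiple of $S_A$. Since
this dot kills $u\bt v$, we obtain $f_\emptyset(t)=0$.

\smallskip\noindent
(ii) We have $X_{C,B}u=u_{BCA}$. Apply $X_{C,B}$ to the first two blocks of
$S_A$. These two blocks come from $M$. In the summand $P=A$ of
\eqref{eq:Mackey}, the crossing $X_{C,B}$ moves past the strands of $A$,
which have other colours, and then acts on $u$. Hence
\[
X_{C,B}S_A\equiv S_A(BCA,ABC)\pmod{V_{|A|+1}},
\]
and the assertion follows from (i).

\smallskip\noindent
(iii) Let $W$ be the shuffle which moves the block $C$ of $u$ to the far
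left and the block $C$ of $v$ to the far right. Set $y=W(v\bt u)$. Its word
is $C\,(AB)\,(BA)\,C$. We mark operators on the first bracket by a prime,
and operators on the second by a double prime. Then
\[
S_A=X'_{A,B}\,X''_{B,A}\,X_{B,B}\,y ,
\]
since the right-hand side is a reduced expression for the shuffle $S_A$.
Only one edge joins $A$ and $B$, so the quadratic relations give
\[
X'_{B,A}S_A=X''_{B,A}\,Q_{ab}(x^{(a)},x^{(b)})\,X_{B,B}\,y ,
\]
where both dots lie in the first bracket.

The dot $x^{(a)}$ commutes with $X_{B,B}$ and kills $y$. In $y$, the
strands with colours in $B$ cross only strands with colours in $C$. So, as
in (i), Lemma~\ref{lem:self} applies to $y$. Write $B=\{l,\ldots,r\}$.
If $b=a+1$, then $b=l$ and the coefficient of $x^{(b)}$ in $Q_{ab}$ is $1$.
If $b=a-1$, then $b=r$ and this coefficient is $-c_r$. In both cases,
\[
Q_{ab}(x^{(a)},x^{(b)})\,X_{B,B}\,y=\gamma(A,B)\,y .
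\]

Finally, $X''_{B,A}$ slides down through $W$, where it meets only strands
with colours in $C$, and it sends $u$ to $u_{CAB}$. Therefore
\[
X'_{B,A}S_A=\gamma(A,B)\,S_{A\cup B}(CAB,ABC).
\]
Applying $X'_{B,A}$ to the formula in (i) gives the assertion.
\end{proof}

\subsection{The vanishing theorem}
Assume that $n\ge4$. Divide $I$ into four consecutive intervals $K_s$
($s\in\Z/4\Z$), so that $K_{s+1}$ follows $K_s$. Regard each of them as a
word in increasing order. Set
\[
N=L(K_0K_2K_1K_3).
\]
Let $E$ be the set of the four edges joining different intervals.

For $s\in\Z/4\Z$, let $o_s$ be the orientation with $D(o_s)=\partial K_s$.
For $i\in\{0,2\}$ and $j\in\{1,3\}$, set
\begin{equation}\label{eq:ABC}
A=K_i,\qquad B=K_{i+2}K_{j+2},\qquad C=K_j,\qquad t_{ij}=o(CBA).
\end{equation}
Then $ABC$ is a word of $N$, and $D(t_{ij})$ is $E$ minus the edge joining
$K_{i+2}$ and $K_{j+2}$. Moreover, $o(BCA)=o_i$ and $o(CAB)=o_j$. Define
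\[
M=M\bigl(\{t_{01},t_{21},t_{23},t_{03}\},\{o_0,o_1,o_2,o_3\}\bigr).
\]
This module has length eight and is generated by its part of degree $0$.

\begin{theorem}\label{th:cycle}
If $c\ne1$, then $\Hom(M\circ N,N\circ M)=0$.
\end{theorem}

\begin{proof}
For the moment let $c$ be arbitrary, and let $f$ be a homomorphism. The
hypotheses of Proposition~\ref{prop:key} hold for each of the four triples
\eqref{eq:ABC}. Set
\[
\lambda_i=f_{K_i}(o_i)\quad(i=0,2),\qquad
\lambda_j=f_{I\setminus K_j}(o_j)\quad(j=1,3).
\]
By part (ii) of the proposition, $f_{K_i}(t_{ij})=\lambda_i$. By part (i),
$f$ vanishes if $\lambda_0=\lambda_2=0$. Set
$c(K_s)=\prod_{k\in K_s}c_k$. Part (iii) and \eqref{eq:gamma} give
\begin{align*}
\lambda_1&=\pm\,c(K_2)c(K_3)\,\lambda_0, & \lambda_1&=\pm\lambda_2,\\
\lambda_3&=\pm\,c(K_0)c(K_1)\,\lambda_2, & \lambda_3&=\pm\lambda_0 .
\end{align*}
Hence $f$ is determined by $\lambda_0$, and $\lambda_0=\eps c\lambda_0$ for
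a sign $\eps$ that is independent of $\kk$ and of the $c_k$.

To find this sign, take $\kk=\mathbb Q$ and all $c_k=1$. By
Theorem~\ref{th:KKK} there is a non-zero $f$, so $\eps=1$. Therefore
$(1-c)\lambda_0=0$ in general, and $f=0$ when $c\ne1$.
\end{proof}

\begin{example}
Let $n=4$. The words of $N$ are $0213$, $0231$, $2013$, $2031$. The module
$M$ is generated by the words $1230$, $1032$, $3012$, $3210$. On these,
$\tau_1$ and $\tau_3$ act by permuting letters and $\tau_2$ acts by zero.
The socle of $M$ is the sum of the two-dimensional modules $L(2130)$,
$L(1023)$, $L(0132)$ and $L(3021)$.
\end{example}

\begin{remark}
The two modules in a graded counterexample cannot both be simple. Simple
graded modules are self-dual up to a shift. So, by \eqref{eq:dual}, the
head of $M\circ N$ is then isomorphic to the socle of $N\circ M$.
\end{remark}

\section{Simply-laced quiver Hecke algebras}

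\subsection{The triangle}
We keep the notation of \S\ref{sec:cycle}, with $n=3$. There are no trivial
crossings, so we identify words with orientations. Call the three words
$(i,i+1,i+2)$ \emph{even} and their reverses \emph{odd}. Let
\[
H=M(\{\text{odd words}\},\{\text{even words}\}).
\]
This module has dimension six. Its submodules are spanned by basis vectors,
so there are finitely many of them.

\begin{prop}\label{prop:triangle}
If $c\ne1$, then every compatible homomorphism $f\colon H\circ H\to H\circ H$
is zero.
\end{prop}

\begin{proof}
For subquotients $Y$ and $Y'$ of $H$, the map $f$ induces
$f_{Y,Y'}\colon Y\circ Y'\to Y'\circ Y$. We write $f_{\mu,\nu}$ for
$f_{L(\mu),L(\nu)}$. We show in (a)--(d) that all the $f_{\mu,\nu}$ vanish,
and in (e) that this implies $f=0$.

\smallskip\noindent
(a) By \eqref{eq:Mackey} with $d=0$, the map $f$ induces an endomorphism of
$H\bt H$. It is a scalar, since $\End(H)=\kk$. This scalar is the
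coefficient of $S_\emptyset$ in every $f_{\mu,\nu}$. Taking $\mu$ to be the
reverse of $\nu$, we see from Proposition~\ref{prop:key}~(i) that it is
zero.

For the pair $L(\mu),L(\nu)$, a non-empty admissible set is a final segment
of $\mu$ which is also an initial segment of $\nu$. There is at most one.
For $\nu=ABC$, it exists exactly when $\mu$ is $ABC$, $CBA$, $BCA$ or
$CAB$. In these cases we denote its coefficient in $f_{\mu,\nu}$ by
$\lambda(\mu,\nu)$. In the other two cases $f_{\mu,\nu}=0$.

\smallskip\noindent
(b) Let $\mu$ be odd, set $\mu'=s_1\mu$, and let $Y=M(\{\mu\},\{\mu'\})$.
The space $e(\mu\mu)(L(\mu)\circ Y)$ has the basis $S_\emptyset,S_I$,
because $|\partial P|$ is always even. By (a),
\[
f_{Y,L(\mu)}(u_\mu\bt u_\mu)=\lambda(\mu,\mu)\,u_\mu\bt u_\mu .
\]
Applying $\tau_4$ gives $0=\lambda(\mu,\mu)\,u_\mu\bt u_{\mu'}$. Hence
$f_{\mu,\mu}=0$.

The space $e(\mu\mu')(L(\mu')\circ Y)$ is spanned by $S_\emptyset$. By (a),
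the map $f_{Y,L(\mu')}$ kills the generator $u_\mu\bt u_{\mu'}$. Hence
$f_{\mu',\mu'}=0$.

\smallskip\noindent
(c) Let $ijk$ be an even word, and set $a_i=\lambda(kji,ijk)$. Apply
Proposition~\ref{prop:key} to the submodule generated by $u_{kji}$ and to
$L(ijk)$. Since $\gamma(i,j)=-1$, we obtain
\begin{equation}\label{eq:tri1}
\lambda(jki,ijk)=a_i,\qquad \lambda(kij,ijk)=-a_i .
\end{equation}

Next we twist $f$ by the mirror automorphism. This reverses and
interchanges the words $\mu$ and $\nu$, and multiplies $S_P$ by
$(-1)^{3-|P|}$. Apply the proposition to the twisted map, with
$(A,B,C)=(i,k,j)$. Since $\gamma(i,k)=c_k$, we obtain
\begin{equation}\label{eq:tri2}
\lambda(jki,ijk)=\lambda(jki,ikj),\qquad
\lambda(jki,kij)=-c_k\,\lambda(jki,ikj).
\end{equation}

The second formula of \eqref{eq:tri1}, for the even word $kij$, says that
$\lambda(jki,kij)=-a_k$. Hence $a_k=c_ka_i=c_ka_{k+1}$ for all $k$. It
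follows that $a_k=ca_k$, so all $a_k$ vanish. Together with (a) and (b),
this shows that $f_{\mu,\nu}=0$ unless $\mu$ and $\nu$ are distinct odd
words.

\smallskip\noindent
(d) Let $\mu$ and $\nu=ABC$ be distinct odd words. Then $\mu$ is $BCA$ or
$CAB$, and $Y=M(\{\mu\},\{CBA\})$ is a subquotient of $H$. By
\eqref{eq:dual}, the dual of $f_{Y,L(\nu)}$ is a homomorphism
\[
Y^*\circ L(\nu)\to L(\nu)\circ Y^*,\qquad Y^*\simeq M(\{CBA\},\{\mu\}).
\]
By Proposition~\ref{prop:key}~(i), it is determined by the map that it
induces for the quotient $L(CBA)$ of $Y^*$. That map is the dual of
$f_{CBA,\nu}$, which is zero by (c). Hence $f_{\mu,\nu}=0$.

\smallskip\noindent
(e) Suppose that $f\ne0$, and take a minimal pair of submodules $H',H''$
with $f(H'\circ H'')\ne0$. By minimality, they have simple heads $L(\mu)$
and $L(\nu)$, and $f$ induces a non-zero map
$L(\mu)\circ L(\nu)\to H''\circ H'$. Filter the target by products of
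simple modules. Since $f_{\mu,\nu}=0$, we get a non-zero map
\[
L(\mu)\circ L(\nu)\to L(\nu')\circ L(\mu'),
\]
where the pair $(\mu',\nu')$ contains fewer odd words than $(\mu,\nu)$.

By \eqref{eq:Mackey}, there is a set $P$, initial in $\nu'$ and final in
$\mu'$, for which there are embeddings
\[
L(\mu)\subset L(\nu'|_P)\circ L(\mu'|_{P^c}),\qquad
L(\nu)\subset L(\nu'|_{P^c})\circ L(\mu'|_P).
\]
By the remark after \eqref{eq:dual}, this forces
$\mu=(\mu'|_{P^c})(\nu'|_P)$ and $\nu=(\mu'|_P)(\nu'|_{P^c})$. If
$|P|\le1$, the two pairs are equal. If $|P|=3$, they differ by an
interchange. If $|P|=2$, either they are equal, or each of them consists of
a word and its reverse. In every case the two pairs contain the same number
of odd words. This is a contradiction.
\end{proof}

\subsection{Removing the compatibility condition}
We now build the submodules into the module structure. For this we add
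strands on which the dots have non-zero eigenvalues. The separation of
strands by eigenvalues is a standard device (cf.\ \cite{BK,R08}).

\begin{lemma}\label{lem:encode}
Assume that $\kk$ is infinite. Then there are non-zero finite-dimensional
$R$-modules $M$ and $N$ such that $\Hom(M\circ N,N\circ M)$ is isomorphic
to the space of compatible homomorphisms $H\circ H\to H\circ H$.
\end{lemma}

\begin{proof}
Set $\al=\al_0+\al_1$. For $s\in\kk^\times$, let $U_s$ be the
$R(\al)$-module with basis $w^+,w^-$, of words $(0,1)$ and $(1,0)$, defined
as follows. The dots of colours $0$ and $1$ act by $s$ and $c_0s$, and
$\tau_1w^+=w^-$, $\tau_1w^-=0$.

Let $H_1,\ldots,H_d$ be the proper submodules of $H$, and set $H_0=H$.
Choose $s_1,\ldots,s_{2d}\in\kk^\times$ such that the sets
\[
\{0\},\quad\{s_1,c_0s_1\},\quad\ldots,\quad\{s_{2d},c_0s_{2d}\}
\]
are pairwise disjoint, and $Q_{ij}(\xi,\xi')\ne0$ whenever $i\ne j$ and
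$\xi$, $\xi'$ lie in different sets. A generic choice has these properties.

Consider finite-dimensional modules over a tensor product of algebras
$R(\beta)$, where the dots in each tensor factor have their eigenvalues in
one of these sets, a different set for each factor. Induction has two
properties on such modules.
\begin{enumerate}[(1)]
\item It does not depend on the order of the tensor factors, because the
intertwiners interchanging them are invertible by
\cite[Lemma 1.3.1 (vi)]{KKK}.
\item It is fully faithful. Indeed, a shuffle permutes the eigenvalues of
the dots. So the part of $\Ind Y$ with the original pattern of generalized
eigenvalues is $Y$ itself.
\end{enumerate}

In $U_{s_1}\bt\cdots\bt U_{s_d}$, let $w_0$ be the product of the vectors
$w^-$. Let $w_k$ be obtained from $w_0$ by replacing its $k$-th factor with
$w^+$. Then
\[
M^\sharp=\bigoplus_{k=0}^dH_k\otimes w_k
\]
is an $R(\delta)\otimes R(\al)^{\otimes d}$-submodule of
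$H\bt U_{s_1}\bt\cdots\bt U_{s_d}$. Define $N^\sharp$ in the same way from
$s_{d+1},\ldots,s_{2d}$, with vectors $w'_l$. Set $M=\Ind M^\sharp$ and
$N=\Ind N^\sharp$.

By (1) and (2), $\Hom(M\circ N,N\circ M)$ is the space of
$R(2\delta)\otimes R(\al)^{\otimes2d}$-linear maps
\[
\bigoplus_{k,l}(H_k\circ H_l)\otimes w_k\otimes w'_l\longrightarrow
\bigoplus_{k,l}(H_l\circ H_k)\otimes w_k\otimes w'_l .
\]
Such a map preserves the indices $(k,l)$, because it commutes with the
idempotents of $R(\al)^{\otimes2d}$. It commutes with the crossings of
$R(\al)^{\otimes2d}$ exactly when each component is the restriction of the
component $(0,0)$. This proves the lemma.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:main}
Let $R$ be a simply-laced quiver Hecke algebra over $\kk$. Consider the
following conditions, in which $M$ and $N$ range over non-zero
finite-dimensional modules.
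\begin{enumerate}[{\rm(a)}]
\item $R$ is symmetric after a rescaling.
\item For all graded $M$ and $N$, there is a non-zero compatible
homomorphism $M\circ N\to N\circ M$.
\item For all $M$ and $N$, we have $\Hom(M\circ N,N\circ M)\ne0$.
\item For all graded $M$ and $N$, we have $\Hom(M\circ N,N\circ M)\ne0$.
\end{enumerate}
Then {\rm(a)} and {\rm(b)} are equivalent. They are equivalent to {\rm(c)}
if\/ $\kk$ is infinite. All four conditions are equivalent, over any field,
if the Dynkin diagram contains no triangle.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:KKK}, (a) implies the other conditions. Suppose that (a)
fails. By Lemma~\ref{lem:hol}, there is a cycle without chords, of length
$n$, whose holonomy is not $1$. Since $R(\beta)$ depends only on the
support of $\beta$, we may replace the diagram by this cycle. If $n\ge4$,
then (b), (c) and (d) fail by Theorem~\ref{th:cycle}. If $n=3$, then (b)
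fails by Proposition~\ref{prop:triangle}. If moreover $\kk$ is infinite,
then (c) fails by Lemma~\ref{lem:encode}.
\end{proof}

\section{Type $A^{(2)}_{2\ell-1}$}

Let $\ell\ge4$ and $I=\{0,1,\ldots,\ell\}$. The simple edges of the Dynkin
diagram are $\{0,2\}$ and $\{i,i+1\}$ for $1\le i\le\ell-2$. The root
$\al_\ell$ is long and is joined to $\al_{\ell-1}$ by a double edge. We
take $(\al_i,\al_i)=2$ for $i<\ell$. The diagram is a tree, so after
rescaling we have $Q_{ij}=\pm(u-v)$ for the simple edges,
\[
Q_{\ell-1,\ell}(u,v)=v-u^2,
\]
and $Q_{ij}=1$ for distinct non-adjacent $i$, $j$.

\subsection{A family of projective modules}
Set $J=\{0,1,\ldots,\ell-1\}$. Define the words
\[
\omega_0=(0,2,3,\ldots,\ell),\qquad\omega_j=(j)\quad(1\le j\le\ell-1).
\]
Let $\Delta_j$ be the free $\kk[z]$-module on one generator with word
$\omega_j$. It is an $R$-module on which the crossings act by $0$, the dot
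of colour $\ell$ acts by $z^2$, and the other dots act by $z$. For
$\mathbf j=(j_1,\ldots,j_m)\in J^m$, set
\[
\Delta_{\mathbf j}=\Delta_{j_1}\circ\cdots\circ\Delta_{j_m},\qquad
\omega_{\mathbf j}=\omega_{j_1}\cdots\omega_{j_m}.
\]
The module $\Delta_{\mathbf j}$ is free of finite rank over
$\kk[z_1,\ldots,z_m]$.

For a word $\nu$, let $\theta(\nu)$ be the number of its letters $0$ minus
the number of its letters $\ell$. Let $\mathcal S$ be the category of
modules $Y$ such that $\theta$ is non-negative on every initial segment of
every word of $Y$. It contains the $\Delta_j$, and it is stable under
direct sums, quotients and convolution.

\begin{lemma}\label{lem:proj}
\hfill
\begin{enumerate}[{\rm(i)}]
\item For $Y\in\mathcal S$, evaluation at the generator gives
$\Hom(\Delta_{\mathbf j},Y)\simeq e(\omega_{\mathbf j})Y$.
\item The $\kk[z_1,\ldots,z_m]$-module
$e(\omega_{\mathbf j})\Delta_{\mathbf j'}$ has a basis given by the
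permutations of whole blocks which carry $\mathbf j'$ to $\mathbf j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y\in e(\omega_{\mathbf j})Y$. Interchange two consecutive letters
$i,i'$ in a block $\omega_0$. By trivial crossings, the resulting block can
be changed to $(i',\ldots,\ell,0,\ldots,i)$. Since $\theta$ vanishes on the
preceding blocks, the new word has an initial segment with $\theta=-1$. So
every crossing inside a block kills $y$. The quadratic relations then show
that the dots of a block satisfy the same relations on $y$ as on
$\Delta_0$. This proves (i).

(ii) The function $\theta$ vanishes on each $\omega_j$, and it is positive
on their proper non-empty initial segments. Consider a shuffle of the
blocks of $\omega_{\mathbf j'}$ with top word $\omega_{\mathbf j}$. At the
end of each top block, every bottom block has been used either completely
or not at all. Only $\omega_0$ contains the letter $0$, and the other
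blocks are single letters. Hence each top block is one bottom block.
\end{proof}

\subsection{The functor $\mathcal F$}
By Lemma~\ref{lem:proj}~(i), there is a homomorphism
$T_{jk}\colon\Delta_j\circ\Delta_k\to\Delta_k\circ\Delta_j$ sending the
generator to its block crossing. Write $z$ and $z'$ for the parameters of
$\Delta_j$ and $\Delta_k$.

Let $j\ne k$. By Lemma~\ref{lem:proj}~(ii) and \eqref{eq:lead}, the map
$R_{\Delta_j,\Delta_k}$ equals $\pm(z-z')T_{jk}$ if $\omega_j$ and
$\omega_k$ share a letter. Otherwise it equals $T_{jk}$. Now \eqref{eq:RR}
gives $T_{kj}T_{jk}=Q^J_{jk}(z,z')$, where
\begin{equation}\label{eq:QJ}
Q^J_{jk}(z,z')=\begin{cases}
\pm(z-z')&\text{if $|j-k|=1$,}\\
\pm(z+z')&\text{if $\{j,k\}=\{0,\ell-1\}$,}\\
\pm1&\text{otherwise.}
\end{cases}
\end{equation}
For instance, take $j=0$. For $2\le k\le\ell-2$, the product in
\eqref{eq:RR} is $\pm(z-z')^2$. For $k=\ell-1$, it is
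$\pm(z-z')(z^2-z'^2)$. In both cases we divide by $(z-z')^2$.

Let $R^J$ be the quiver Hecke algebra with the polynomials \eqref{eq:QJ}.
It is of type $A^{(1)}_{\ell-1}$, and its holonomy is $-1$. For a sum
$\gamma$ of simple roots of $R^J$, set
$\Delta(\gamma)=\bigoplus_{\mathbf j\in J^\gamma}\Delta_{\mathbf j}$.

\begin{prop}\label{prop:F}
There is an isomorphism
$R^J(\gamma)\simeq\End(\Delta(\gamma))^{\mathrm{opp}}$ of graded algebras.
The functor
$\mathcal F(M)=\Delta(\gamma)\otimes_{R^J(\gamma)}M$ is fully faithful and
satisfies $\mathcal F(M\circ N)\simeq\mathcal F(M)\circ\mathcal F(N)$. It
preserves finite-dimensional graded modules.
\end{prop}

\begin{proof}
We first compute $R_{\Delta_j,\Delta_j}$. Set
$h=(z'-z)^{\ell-2}(z'^2-z^2)$ if $j=0$, and $h=1$ otherwise. Let $g$ be the
generator of the target, whose factors have the parameters $z'$ and $z$.
The block crossing $T$ has degree $-2$, so $x_1Tg=zTg+\eps g$ for some
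$\eps\in\kk$. As in the proof of Lemma~\ref{lem:self}, the image of the
generator is
\[
h\cdot\bigl((z'-z)T-\eps\bigr)g .
\]
The product in \eqref{eq:RR} is $\pm h^2$. Hence $\eps\ne0$, and
$r_{jj}=-(\eps h)^{-1}R_{\Delta_j,\Delta_j}$ is an involution. Moreover,
$(z_1-z_2)^{-1}(r_{jj}-1)$ is a non-zero scalar multiple of $T_{jj}$.

For $j<k$, set $r_{jk}=T_{jk}$ and $r_{kj}=r_{jk}^{-1}$, over the field of
rational functions in the parameters. Each $r_{jk}$ is a multiple of
$R_{\Delta_j,\Delta_k}$ by a rational function of the two parameters. So
these maps satisfy the Yang-Baxter equation. They define an action of the
symmetric group which permutes the variables $z_a$.

We now use the realization of a quiver Hecke algebra inside the twisted
group algebra of the symmetric group (\cite[Proposition 3.12]{R08},
\cite[\S3.1]{KKK}). It gives a right action of $R^J(\gamma)$ in which $x_a$
acts by $z_a$, and $\tau_a$ acts by a non-zero scalar multiple of
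$T_{j_aj_{a+1}}$. This action preserves $\Delta(\gamma)$ and is graded. It
sends the standard basis of $R^J(\gamma)$ to non-zero multiples of the
basis given by Lemma~\ref{lem:proj}. This proves the first assertion.

We have $\Delta(\gamma+\gamma')e(\gamma,\gamma')
=\Delta(\gamma)\circ\Delta(\gamma')$, which gives the compatibility with
convolution. Since $\mathcal F(M)$ belongs to $\mathcal S$,
Lemma~\ref{lem:proj}~(i) gives
\[
\Hom(\Delta(\gamma),\mathcal F(M))
\simeq\bigoplus_{\mathbf j\in J^\gamma}
 e(\omega_{\mathbf j})\Delta(\gamma)\otimes_{R^J(\gamma)}M\simeq M .
\]
Thus the unit of the tensor-Hom adjunction is an isomorphism, and
$\mathcal F$ is fully faithful. The last assertion holds because
$\Delta(\gamma)$ is graded and finite over $\kk[z_1,\ldots,z_m]$.
\end{proof}

\begin{theorem}\label{th:twisted}
Let $R$ be any quiver Hecke algebra of type $A^{(2)}_{2\ell-1}$ with
$\ell\ge4$, over a field of characteristic different from $2$. Then there
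are non-zero finite-dimensional graded $R$-modules $M'$ and $N'$ such that
\[
\Hom(M'\circ N',N'\circ M')=0 .
\]
\end{theorem}

\begin{proof}
The holonomy of $R^J$ is $-1\ne1$. Let $M$ and $N$ be the $R^J$-modules of
Theorem~\ref{th:cycle}. By Proposition~\ref{prop:F}, the modules
$M'=\mathcal F(M)$ and $N'=\mathcal F(N)$ have the required properties.
\end{proof}

\begin{remark}
The assumption on the characteristic is needed. In characteristic $2$, one
can add $z^2$ to the dots of colour $\ell$ and $z$ to the other dots
without changing the relations. This defines $M_z$ for every module $M$.
Then $R_{M_z,N}\neq0$ by \eqref{eq:lead}, and the construction of
Theorem~\ref{th:KKK} applies.
\end{remark}

\end{document}
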